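\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\eps}{\epsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ql}{Q_{\mathrm{l}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title[Noetherian Hopf algebras without free pairs]
{A short proof that noetherian Hopf algebras without free pairs are affine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang, Tang, Wang and Zhang proved that a noetherian Hopf algebra with no
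free subalgebra of rank two is a finitely generated algebra. We give a
short elementary proof, by letting the Hopf algebra act on one well-chosen
right ideal. The argument needs neither Goldie's theorem, nor the
Faith--Utumi theorem, nor the prime radical. Under the two-sided chain
condition it does not use surjectivity of the antipode either, and one of
its lemmas reduces the one-sided case to the two-sided case in a few lines.
\end{abstract}
\maketitle

\section*{Introduction}

We work with unital associative algebras over an arbitrary field $\kk$, and
$\otimes$ means $\otimes_\kk$. \emph{Affine} means finitely generated as a
$\kk$-algebra, and a \emph{free pair} is a pair of elements that freely
generate a free subalgebra. A Hopf algebra $H$ has coproduct
$\Delta(h)=\sum h_1\otimes h_2$, counit $\eps$, antipode $S$ and
augmentation ideal $H^+=\ker\eps$. Subbialgebras are not required to be
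stable under $S$.

\subsection{Motivation and background}

The following problem goes back to Wu and Zhang \cite[Question 5.1]{WZ03}.

\begin{question}
\label{que:WZ}
Must a noetherian Hopf algebra be affine?
\end{question}

Molnar had settled the commutative case \cite{Mo75}. Artinian Hopf algebras
are even finite-dimensional \cite{LZ07}, and Jia and Zhang showed that a
noetherian Hopf algebra is affine whenever its Hopf coradical is
\cite{JZ26}. Recently Huang, Tang, Wang and Zhang \cite{HTWZ26} answered the
question for all Hopf algebras without free pairs. This covers those that
satisfy a polynomial identity and those of finite Gelfand--Kirillov
dimension.

Their proof is the only earlier one that we know of. It passes to $H/N$,
where $N$ is the prime radical. The theorems of Goldie, Faith--Utumi and
Jategaonkar are used to construct an affine subalgebra of $H/N$ with a
semisimple quotient ring, and ring epimorphisms are used to identify this
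with the quotient ring of $H/N$. Regular denominators are then lifted to $H$
by induction along the powers of $N$. The last step relies on Sciandra's
theorem that $S$ is bijective \cite{Sc26}.

\subsection{Main result}

The purpose of this note is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 0.2]{HTWZ26}}]
\label{thm:main}
A left or right noetherian Hopf algebra with no free pair is affine.
\end{theorem}

Besides the basic properties of the antipode, we assume only two textbook
tools. The first is that each finite subset of a coalgebra lies in a
finite-dimensional subcoalgebra \cite[Theorem 5.1.1]{Mo93}. The second is
localization of a left Ore domain $T$ \cite[\S2.1]{MR01}: it has a division
algebra of left fractions $\Ql(T)$, finitely many fractions have a common
left denominator, and a torsion-free left $T$-module $V$ embeds in
$\Ql(T)\otimes_TV$. Everything else is proved below, including what we need
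from Jategaonkar \cite{Ja69}, Skryabin \cite{Sk06} and Sciandra \cite{Sc26}.

\subsection{Strategy of the proof}

When $H$ is noetherian on both sides and has no free pair, the argument runs
as follows.
\[
\begin{array}{r@{\;\;}c@{\;\;}l}
\text{$H$ noetherian}
&\xRightarrow{\ \text{Lemma~\ref{lem:ideal}}\ }
&\text{a right ideal $V\ne0$ is torsion-free of finite rank over a domain $\Gamma$}\\[3pt]
&\xRightarrow{\ \text{Lemma~\ref{lem:ore}}\ }
&\text{$H$ acts on $V$ by matrices over $\Ql(\Gamma)$}\\[3pt]
&\xRightarrow{\ \text{Lemma~\ref{lem:entries}}\ }
&\text{their entries lie in $\Ql(T)$ for an affine $T\subseteq\Gamma$}\\[3pt]
&\xRightarrow{\ \text{Lemma~\ref{lem:denominator}}\ }
&\text{$H=S(A)A$ for an affine subbialgebra $A$.}
\end{array}
\]

Three ideas are taken from \cite{HTWZ26}: to start from generators of $H^+$,
to obtain the Ore condition from Jategaonkar's lemma, and to deduce
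$H=S(A)A$ from common denominators. The main change is to work with a right
ideal of $H$ instead of a factor ring. Only domains have to be localized.
Moreover, clearing denominators in $V$ gives equations in $H$ itself, so
there is nothing to lift.

Section~\ref{sec:ring} contains the ring theory and Section~\ref{sec:hopf}
the Hopf algebra computations. They are combined in Section~\ref{sec:proof},
and Section~\ref{sec:comments} discusses the hypothesis on free pairs.

\section{A domain acting on a right ideal}
\label{sec:ring}

The first lemma comes from choosing a maximal annihilator twice. Both
choices are familiar in noetherian ring theory, where they produce
affiliated primes and uniform right ideals; compare
\cite[Chapters 3 and 4]{MR01}.

\begin{lemma}
\label{lem:ideal}
Let $R\neq0$ be a left and right noetherian algebra. There are a right ideal
$V\neq0$ and a subalgebra $\Lambda\subseteq R$ with $\Lambda V\subseteq V$
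such that the image $\Gamma$ of $\Lambda$ in $\End(V_R)$ has the following
properties.
\begin{enumerate}
\item[{\rm(1)}] Every nonzero element of $\Gamma$ is injective. Thus $\Gamma$
is a domain and $V$ is a torsion-free left $\Gamma$-module.
\item[{\rm(2)}] There are $0\neq\gamma\in\Gamma$ and $z_1,\dots,z_m\in V$ with
$\gamma V\subseteq\sum_i\Gamma z_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the nonzero two-sided ideals, choose $B$ with maximal left
annihilator. Among the elements $x\in R$ with $xB\neq0$, choose one for
which the right ideal $\{b\in B\mid xb=0\}$ is maximal. Put
\[
V=xB,\qquad \Lambda=\kk+xR.
\]
Then $\Lambda$ is a subalgebra and $\Lambda V\subseteq V$.

(1) Let $y\in\Lambda$ with $yV=yxB\neq0$. By the choice of $x$, the elements
$yx$ and $x$ annihilate the same elements of $B$. This says that $y$ is
injective on $xB$.

(2) The ideal $RV$ is nonzero and lies in $B$, so it has the same left
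annihilator as $B$. Hence $xRV\neq0$, and some element of $xR$ has nonzero
image $\gamma\in\Gamma$. As $R$ is left noetherian, $RV=\sum_iRz_i$ for
finitely many $z_i\in V$. Then
$\gamma V\subseteq xRV=\sum_ixRz_i\subseteq\sum_i\Gamma z_i$.
\end{proof}

The next lemma is classical, and we recall its usual proof.

\begin{lemma}[Jategaonkar \cite{Ja69}]
\label{lem:ore}
An algebra $T$ that is a domain and has no free pair is left Ore.
\end{lemma}

\begin{proof}
Suppose that $Tx\cap Ty=0$ with $x,y\neq0$. Take a nonzero
$f\in\kk\langle X,Y\rangle$ of least degree with $f(x,y)=0$, and write
$f=\alpha+gX+hY$ with $\alpha\in\kk$. Multiplying on the left by $y$ gives
\[
y\,g(x,y)\,x=-\bigl(\alpha+y\,h(x,y)\bigr)y\in Tx\cap Ty=0.
\]
So $g(x,y)=0$, and $g=0$ by minimality. Symmetrically $h=0$. Then
$\alpha=0$ as well, a contradiction.
\end{proof}

\section{Three computations with the antipode}
\label{sec:hopf}

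In this section $H$ is a Hopf algebra. The first lemma is a direct
substitute for the epimorphism arguments of
\cite[Lemmas 1.2 and 2.1]{HTWZ26}.

\begin{lemma}
\label{lem:entries}
Let $C\subseteq H$ be a subcoalgebra containing a generating set of the left
ideal $H^+$. Let $F\subseteq D$ be division algebras and
$\rho\colon H\to M_r(D)$ an algebra homomorphism. If
$\rho(C)\subseteq M_r(F)$, then $\rho(H)\subseteq M_r(F)$.
\end{lemma}

\begin{proof}
Choose a projection $D\to F$ of right $F$-vector spaces and apply it
entrywise. This gives a right $M_r(F)$-linear map
$\pi\colon M_r(D)\to M_r(F)$ with $\pi(1)=1$. Define
$\phi(h)=\sum\pi(\rho(h_1))\,\rho(S(h_2))$. For $h\in H$ and $c\in C$,
\[
\phi(hc)=\sum\pi(\rho(h_1))\,\rho\bigl(c_1S(c_2)S(h_2)\bigr)=\eps(c)\phi(h).
\]
Thus $\phi$ vanishes on $H^+$. Since $\phi(1)=1$, we get $\phi(h)=\eps(h)1$
for all $h$. Therefore
\[
\rho(h)=\sum\phi(h_1)\rho(h_2)=\sum\pi(\rho(h_1))\,\rho(S(h_2)h_3)
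=\pi(\rho(h))\in M_r(F).\qedhere
\]
\end{proof}

The second lemma sharpens \cite[Lemma 3.1(2)]{HTWZ26}, where $S$ is assumed
bijective. Its opening identity is a variant of one used there and in
\cite[Proposition 3.2]{Sc26}.

\begin{lemma}
\label{lem:denominator}
Let $A$ be a subbialgebra and $C$ a subcoalgebra of $H$. If $aC\subseteq A$
for some $a\in A$ with $S(a)\neq0$, then $C\subseteq S(A)A$.
\end{lemma}

\begin{proof}
For $c\in C$, consider
\[
w:=\sum S(a_1)\otimes a_2c=\sum(c_1\otimes1)\cdot(S\otimes\id)\Delta(ac_2).
\]
The first expression lies in $S(A)\otimes H$ and the second in $H\otimes A$.
Hence $w\in S(A)\otimes A$. The linear map
$u\otimes v\mapsto\sum u_2\otimes u_1v$ sends $S(b)\otimes v$ to
$\sum S(b_1)\otimes S(b_2)v$. It therefore maps $S(A)\otimes A$ into
$H\otimes S(A)A$, and it maps $w$ to
\[
\sum S(a_1)\otimes S(a_2)a_3c=S(a)\otimes c.
\]
As $S(a)\neq0$, it follows that $c\in S(A)A$.
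\end{proof}

In our applications $S(a)\neq0$ just means $a\neq0$, by the following case
of a theorem of Skryabin. The proof is his argument, adapted to the chain
condition.

\begin{lemma}[{Skryabin \cite[Theorem A(i)]{Sk06}}]
\label{lem:injective}
If $H$ is right noetherian, then $S$ is injective.
\end{lemma}

\begin{proof}
Let $C$ be a finite-dimensional subcoalgebra and $W=C\cap\ker S$. We must
show that $W=0$. The noetherian right $H$-module $C\otimes H$ has the
automorphism $\theta(c\otimes h)=\sum c_1\otimes c_2h$, with inverse
$c\otimes h\mapsto\sum c_1\otimes S(c_2)h$. For $w\in W$ we have
$\sum S(w_1)\otimes S(w_2)=0$, so $M=W\otimes H$ satisfies
$\theta^{-1}M\subseteq M$. The chain
$M\subseteq\theta M\subseteq\theta^2M\subseteq\cdots$ stabilizes, which
forces $\theta M=M$. Thus $\Delta(W)\subseteq W\otimes H$. Since
$\eps(W)=\eps(S(W))=0$, applying $\eps\otimes\id$ gives $W=0$.
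\end{proof}

\section{Completion of the proof}
\label{sec:proof}

\subsection{The two-sided case}
\label{sec:twosided}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $H$ left and right noetherian]
Apply Lemma~\ref{lem:ideal} to $R=H$. Preimages in $\Lambda$ of a free pair
of $\Gamma$ would form a free pair of $H$. So by Lemma~\ref{lem:ore}, every
subalgebra of $\Gamma$ is a left Ore domain. Put $D=\Ql(\Gamma)$. Being
torsion-free, $V$ embeds in the $(D,H)$-bimodule $D\otimes_\Gamma V$. Since
$\gamma$ is invertible in $D$, the $z_i$ span this bimodule over $D$. Choose
a $D$-basis $v_1,\dots,v_r$ among them; here $r\geq1$ because $V\neq0$. The
equations
\begin{equation}
\label{eq:rho}
v_ih=\sum_j\rho_{ij}(h)\,v_j\qquad(h\in H)
\end{equation}
define an algebra homomorphism $\rho=(\rho_{ij})\colon H\to M_r(D)$.

Let $C$ be a finite-dimensional subcoalgebra containing generators of the
left ideal $H^+$. For $c$ in a basis of $C$, write the entries of $\rho(c)$
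as left fractions over $\Gamma$. Their numerators and denominators generate
an affine subalgebra $T\subseteq\Gamma$, and $\Ql(T)$ is a division
subalgebra of $D$. By Lemma~\ref{lem:entries},
\begin{equation}
\label{eq:entries}
\rho(H)\subseteq M_r(\Ql(T)).
\end{equation}

Let $G$ be a finite-dimensional subcoalgebra of $H$ containing
$v_1,\dots,v_r$ and a preimage in $\Lambda$ of each of these generators of
$T$. The subalgebra $A$ generated by $G$ is a subbialgebra. Each element of
$T$ acts on $V$ as left multiplication by an element of $A$, so
$Tv_j\subseteq A$ for all $j$.

Now let $C'$ be any finite-dimensional subcoalgebra of $H$. By
\eqref{eq:entries}, there is $0\neq t\in T$ with
$t\rho_{1j}(C')\subseteq T$ for all $j$. The element $a=tv_1$ lies in $A$,
and it is nonzero because $V$ is torsion-free. By \eqref{eq:rho},
\[
ac=\sum_j\bigl(t\rho_{1j}(c)\bigr)v_j\in A\qquad(c\in C').
\]
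Lemmas~\ref{lem:denominator} and~\ref{lem:injective} give
$C'\subseteq S(A)A$. Hence $H=S(A)A$, and the finite-dimensional space
$G+S(G)$ generates $H$ as an algebra.
\end{proof}

\subsection{The one-sided case}

It remains to see that the two chain conditions agree. This is due to
Sciandra. We find a common denominator in $S(H)$, as he does, and
Lemma~\ref{lem:denominator} then replaces the rest of his argument.

\begin{proposition}[{Sciandra \cite[Theorem 6.1 and Corollary 6.2]{Sc26}}]
If a Hopf algebra $H$ is noetherian on one side, then $S$ is bijective and
$H$ is noetherian on both sides.
\end{proposition}

\begin{proof}
The Hopf algebra $H^{\mathrm{op,cop}}$ has the same antipode, so we may
assume that $H$ is right noetherian. By Lemma~\ref{lem:injective}, the
subbialgebra $A=S(H)$ is anti-isomorphic to $H$, hence left noetherian. It
suffices to prove that $A=H$.

Let $C\neq0$ be a finite-dimensional subcoalgebra. In the convolution
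algebra $\Hom_\kk(C,H)$, the element $s=S|_C$ is invertible, and $s^{-1}$ is
the inclusion of $C$. The powers $s^i$, $i\geq0$, lie in the noetherian left
$A$-module $\Hom_\kk(C,A)$. So $s^m=\sum_{0\le i<m}a_is^i$ for some $m\geq1$
and $a_i\in A$, not all zero. Let $j$ be least with $a_j\neq0$. Multiplying
on the right by $s^{-j-1}$ shows that $a_js^{-1}\in\Hom_\kk(C,A)$, that is,
$a_jC\subseteq A$. By Lemmas~\ref{lem:denominator} and~\ref{lem:injective},
$C\subseteq S(A)A\subseteq A$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Comments and a question}
\label{sec:comments}

The absence of free pairs was used only in $\Gamma$, so the proof gives
slightly more.

\begin{proposition}
Let $H$ be a noetherian Hopf algebra, and let $P$ be maximal among the left
annihilators of nonzero ideals of $H$. If $H/P$ has no free pair, then $H$
is affine.
\end{proposition}

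\begin{proof}
In the proof of Lemma~\ref{lem:ideal}, take $B$ with left annihilator $P$.
Then $PV=0$, so $\Gamma$ is a homomorphic image of the subalgebra
$(\Lambda+P)/P$ of $H/P$. Hence $\Gamma$ has no free pair, and
\S\ref{sec:twosided} applies unchanged.
\end{proof}

We do not settle Question~\ref{que:WZ} in general. Since the algebra $T$ in
\S\ref{sec:twosided} may be replaced by any larger affine left Ore
subalgebra of $\Gamma$, a positive answer to the following would do so.

\begin{question}
For a noetherian Hopf algebra, can the domain $\Gamma$ of
Lemma~\ref{lem:ideal} be chosen so that each of its finite subsets lies in
an affine left Ore subalgebra?
\end{question}

\begin{thebibliography}{HTWZ26}

\bibitem[HTWZ26]{HTWZ26}
H. Huang, X. Tang, X. Wang and J. J. Zhang,
\emph{When are noetherian Hopf algebras affine?},
preprint (2026), arXiv:2611.41147.

\bibitem[Ja69]{Ja69}
A. V. Jategaonkar,
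\emph{Ore domains and free algebras},
Bull. London Math. Soc. \textbf{1} (1969), 45--46.

\bibitem[JZ26]{JZ26}
H. Jia and Y. Zhang,
\emph{A Noetherian Hopf algebra is affine iff its Hopf coradical is affine},
preprint (2026), arXiv:2606.01646.

\bibitem[LZ07]{LZ07}
C.-H. Liu and J. J. Zhang,
\emph{Artinian Hopf algebras are finite dimensional},
Proc. Amer. Math. Soc. \textbf{135} (2007), 1679--1680.

\bibitem[MR01]{MR01}
J. C. McConnell and J. C. Robson,
\emph{Noncommutative Noetherian Rings}, revised ed.,
Grad. Stud. Math. \textbf{30}, Amer. Math. Soc., 2001.

\bibitem[Mo75]{Mo75}
R. K. Molnar,
\emph{A commutative Noetherian Hopf algebra over a field is finitely generated},
Proc. Amer. Math. Soc. \textbf{51} (1975), 501--502.

\bibitem[Mo93]{Mo93}
S. Montgomery,
\emph{Hopf Algebras and Their Actions on Rings},
CBMS Regional Conf. Ser. in Math. \textbf{82}, Amer. Math. Soc., 1993.

\bibitem[Sc26]{Sc26}
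A. Sciandra,
\emph{A noetherian Hopf algebra has bijective antipode},
preprint (2026), arXiv:2610.15473.

\bibitem[Sk06]{Sk06}
S. Skryabin,
\emph{New results on the bijectivity of antipode of a Hopf algebra},
J. Algebra \textbf{306} (2006), 622--633.

\bibitem[WZ03]{WZ03}
Q.-S. Wu and J. J. Zhang,
\emph{Noetherian PI Hopf algebras are Gorenstein},
Trans. Amer. Math. Soc. \textbf{355} (2003), 1043--1066.

\end{thebibliography}

\end{document}
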